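\documentclass[12pt,centertags]{amsart}
\usepackage{amsmath,amssymb,mathrsfs}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\mO}{\mathcal{O}}
\newcommand{\mN}{\mathcal{N}}
\newcommand{\mT}{\mathcal{T}}
\newcommand{\eps}{\varepsilon}
\newcommand{\wi}{\widetilde}
\newcommand{\ddc}{\frac{\overline{\partial}\partial}{2i\pi}}
\newcommand{\trs}{\operatorname{Tr}_{\mathrm s}}
\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\td}{Td}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator*{\FP}{FP}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\title{Quillen metrics and holomorphic maps}
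\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We compare the Quillen metrics of a holomorphic vector bundle and of its direct image under an arbitrary holomorphic map of compact K\"ahler manifolds. The formula is equivariant and needs no assumption on the direct image. For every branched covering, we also express the answer by Bott--Chern currents and the $R$-genus.
\end{abstract}

\maketitle
\setcounter{section}{-1}

\section{Introduction}\label{s0}

Quillen \cite{Q85} and Bismut--Gillet--Soul\'e \cite{BGS88} attach a metrized line $\lambda(\xi)$ to a holomorphic Hermitian vector bundle $\xi$ on a compact K\"ahler manifold $X$. The line is the inverse of the determinant of the cohomology, and its metric corrects the $L^2$ metric by the analytic torsion. A holomorphic map $f:X\to Y$ to another compact K\"ahler manifold gives a canonical section $\sigma$ of $\lambda(\xi)\otimes\lambda^{-1}(Rf_*\xi)$. The computation of its norm is the analytic part of arithmetic Riemann--Roch theorems such as \cite{GS92}.

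Bismut and Lebeau \cite{BL91} found this norm for an embedding, given a locally free resolution of $f_*\xi$. Berthomieu and Bismut \cite{BerB94} found it for a submersion with locally free direct images. The equivariant forms of these results are due to Bismut \cite{B95} and Ma \cite{Ma00}. Burgos Gil, Freixas i Montplet and Li\c{t}canu \cite{BFL14} constructed analytic torsion classes, compatible with composition, for all projective morphisms of smooth algebraic varieties. This answers the question when $X$ and $Y$ are projective and no group acts.

For K\"ahler manifolds, Ma \cite[Theorem 3.2]{Ma23} treated the branched coverings cut out by a monic polynomial in a line bundle over $Y$, with $\xi$ pulled back from $Y$. For the cyclic ones he also gave an equivariant formula \cite[Theorem 4.1]{Ma23}. The algebraic method does not reach a general map, because coherent sheaves on a K\"ahler manifold need not have finite locally free resolutions \cite{V02}. This affects both $Rf_*\xi$ and the structure sheaf of the graph of $f$.

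In this paper we make no assumption on $f$ or on $Rf_*\xi$. We represent $Rf_*\xi$ by a cohesive module $\eta$ in the sense of Block \cite{Bl10}, and we define a Quillen metric on $\lambda(\eta)$ which is the usual one when $\eta$ is a vector bundle. Our main result, Theorem \ref{t:main}, says that for $g$ in a finite group of symmetries,
\begin{equation}\label{eq:0.1}
\log\|\sigma\|^2(g)=-\int_{Y_g}\td_g(TY)\,T_g(f,\xi)
+\int_{X_g}\td_g(TX)\ch_g(\xi)\,f^*T_g(Y).
\end{equation}
Here $T_g(f,\xi)$ is an analytic torsion form of the family of derived fibres $\xi\otimes Lf^*\mO_y$, $y\in Y$. It is smooth, even at the critical values of $f$. The form $T_g(Y)$ depends on neither $f$ nor $\xi$. The theorem also covers coherent sheaves $\xi$. As an application, twisting by a unitary flat bundle on $Y$ multiplies $\log\|\sigma\|^2$ by its rank (Corollary \ref{c:flat}).

Our second result, Theorem \ref{t:cover}, is a formula of the same shape as Ma's, with no spectral term. It holds for every branched covering, every vector bundle on $X$ and every compact Lie group. For a general map we treat only finite groups, and we do not rewrite $T_g(Y)$ in terms of the $R$-genus.

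To prove \eqref{eq:0.1}, we resolve the graph of $f$ by a cohesive module on $X\times Y$, we compute the adiabatic limits for the two projections, and we show that they commute. The superconnections that we use come from the work of Qiang \cite{Qi16} and from the proof of the Riemann--Roch--Grothendieck theorem by Bismut, Shen and Wei \cite{BSW}, which also passes through the graph. Two-parameter deformations and weighted resolvent estimates go back to \cite{BL91,BerB94}. The local index theorem for superconnections of finite rank is due to Getzler, see \cite{K11}. For branched coverings we follow Ma's idea of applying the embedding formula twice in a projective bundle, with different resolutions.

Section \ref{s1} constructs the resolutions, and Section \ref{s2} studies the determinant lines. Section \ref{s3} contains the heat kernel asymptotics. We prove the formula for general maps in Section \ref{s4}, and the formula for branched coverings in Section \ref{s5}.

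\section{Holomorphic maps and branched coverings}\label{s1}

Let $X$, $Y$ be compact connected K\"ahler manifolds of complex dimensions $n$, $m$. Let $p_X$, $p_Y$ be the projections of $M=X\times Y$. A group $G$ acts holomorphically on $X$ and $Y$, and all maps, bundles and metrics are equivariant. We assume that $G$ is finite, except in Propositions \ref{p:koszul} and \ref{p:sections} and in Section \ref{s5}, where it is any compact Lie group. We fix $g\in G$ and write $X_g$, $Y_g$ for the fixed point manifolds.

A \emph{cohesive module} on a compact complex manifold $Z$ is a pair $K=(E,A'')$. Here $E$ is a $\Z$-graded smooth vector bundle of finite rank, and $A''$ is an operator of total degree $1$ and square $0$ on $\Omega^{0,\bullet}(Z,E)$ which satisfies the Leibniz rule for $\overline\partial$. Thus
\[
A''=v_0+\nabla''+v_2+v_3+\cdots,\qquad v_j\in\Omega^{0,j}(Z,\operatorname{End}^{1-j}E).
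\]
A morphism is an $\Omega^{0,\bullet}(Z)$-linear chain map. Every cohesive module will carry a Hermitian metric for which the $E^i$ are orthogonal.

The following result is \cite[Theorem 4.3]{Bl10} and \cite[Theorem 6.5.1, Propositions 6.6.1, 6.7.1]{BSW}. Its extension to finite groups is due to Xu \cite{Xu25}.

\begin{thm}\label{t:block}
Passing to sheaves of smooth sections is an equivalence from the homotopy category of equivariant cohesive modules on $Z$ to the equivariant derived category $\mathrm D^{\mathrm b}_{\mathrm{coh}}(Z,G)$. It takes pull-backs and tensor products to the derived ones.
\end{thm}

Let $K=(E,A'')$ be a cohesive module on $M$. By Grauert's theorem and Theorem \ref{t:block}, there is a cohesive module $\eta=(F,A''_F)$ on $Y$ with an isomorphism $\eta\simeq Rp_{Y*}K$. The adjoint of this isomorphism is represented by a morphism $\phi:p_Y^*\eta\to K$. We call $(\eta,\phi)$ a \emph{model} of $Rp_{Y*}K$. Put
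\begin{equation}\label{eq:cone}
H_y=\Omega^{0,\bullet}(X,E|_{X\times\{y\}})\oplus F_y[1],\qquad
C=\Omega^{0,\bullet}(Y,H).
\end{equation}
For $\mu\in[0,1]$, let $d_\mu$ be the differential which makes $C$ the cone of
$\mu\phi\,p_Y^*:\Omega^{0,\bullet}(Y,F)\to\Omega^{0,\bullet}(M,E)$.
Its part of form degree $0$ on $Y$ makes each $H_y$ an elliptic complex.

\begin{prop}\label{p:acyclic}
For $\mu=1$, the complexes $C$ and $H_y$, $y\in Y$, are acyclic.
\end{prop}

\begin{proof}
For $C$, take the hypercohomology of $\eta\simeq Rp_{Y*}K$. For $H_y$, first take the derived tensor product with the skyscraper sheaf $\mO_y$. By the projection formula and the flatness of $p_Y$, the result is the map from $(F_y,v_0)$ to $R\Gamma(X,K|_{X\times\{y\}})$ defined by the restriction of $\phi$. So this map is a quasi-isomorphism, and $H_y$ is its cone.
\end{proof}

Fix a cohesive module $K_\Delta$ on $Y\times Y$ representing the structure sheaf $\mO_\Delta$ of the diagonal, and a morphism $\phi_\Delta$ representing $\mO_{Y\times Y}\to\mO_\Delta$. Then $(\mO_Y,\phi_\Delta)$ is a model of the direct image of $K_\Delta$ by the first projection $p_1$.

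For a holomorphic map $f:X\to Y$ and a cohesive module $\xi$ on $X$, put
\begin{equation}\label{eq:Kf}
K_f=p_X^*\xi\otimes(f\times\Id)^*K_\Delta .
\end{equation}
Since $f\times\Id$ is transverse to the diagonal, $K_f$ represents the direct image of $\xi$ by the graph embedding $X\to M$. Hence $\xi$, with the morphism $1\otimes(f\times\Id)^*\phi_\Delta$, is a model of $Rp_{X*}K_f$. Any cohesive module $\eta$ representing $Rf_*\xi$ gives a model of $Rp_{Y*}K_f$. The composite
\begin{equation}\label{eq:leray}
H^\bullet(X,\xi)\simeq H^\bullet(M,K_f)\simeq H^\bullet(Y,\eta)
\end{equation}
is the Leray isomorphism. The restriction of $K_f$ to $X\times\{y\}$ represents $\xi\otimes Lf^*\mO_y$.

Suppose now that $f$ is a \emph{branched covering}, that is, a finite surjective map, and that $\xi$ is a vector bundle. Then $f$ is flat, so $f_*\mO_X$ and $\eta=f_*\xi$ are vector bundles, and there is no higher direct image. Let $L$ be a holomorphic vector bundle of rank $r$ on $Y$ with an embedding $\jmath:X\to L$ over $Y$. One can always take $L=(f_*\mO_X)^*$ and let $\jmath(x)$ be the evaluation at $x$, because $\operatorname{Sym}(f_*\mO_X)\to f_*\mO_X$ is onto.

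Let $\pi:V=\PP(L\oplus\C)\to Y$ be the projective completion, and let $\imath:Y\to V$ be the zero section. Put
\begin{equation}\label{eq:xik}
\xi_k=\pi^*(\Lambda^kL^*\otimes\eta)\otimes\mO_V(-k),\qquad 0\le k\le r.
\end{equation}

\begin{prop}\label{p:koszul}
There are equivariant differentials $v_X$, $v_Y$ on $\xi_\bullet$ which make it a resolution of $\jmath_*\xi$ and of $\imath_*\eta$ respectively. The augmentations are the evaluation $\jmath^*\xi_0=f^*f_*\xi\to\xi$ and the identity of $\imath^*\xi_0=\eta$.
\end{prop}

\begin{proof}
The inclusion $\mO_V(-1)\subset\pi^*L\oplus\C$ gives sections $\tau$ of $\pi^*L\otimes\mO_V(1)$ and $\nu$ of $\mO_V(1)$. As $\tau$ vanishes transversally on $\imath(Y)$, we take for $v_Y$ the contraction with $\tau$.

On $V'=X\times_YV=\PP(f^*L\oplus\C)$, regard $\jmath$ as a section of $f^*L$. The section $\tau-\nu\jmath$ vanishes exactly on the graph of $\jmath$, and transversally. Its Koszul complex, tensored by $\xi$, resolves $\xi$ on that graph. The map $V'\to V$ is finite, so its direct image functor is exact. By base change and the projection formula, it takes this complex to a resolution of $\jmath_*\xi$ with terms \eqref{eq:xik}.
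\end{proof}

\section{Canonical isomorphisms of determinant lines}\label{s2}

In this section $(C,d)$ is the complex of sections of a cohesive module, or a cone as in \eqref{eq:cone}. The $L^2$ product on a manifold $Z$ includes the factor $(2\pi)^{-\dim Z}$, as in \cite{BL91}. Let $N$ be the total degree, let $\Box=(d+d^*)^2$, and let $P$ be the orthogonal projection on $\ker\Box$. We write $\trs$ for the supertrace and $[\ ,\ ]$ for the supercommutator.

Put $\lambda(C)=\bigotimes_i(\det H^i(C))^{(-1)^{i+1}}$. In the presence of $G$, we follow \cite[\S2]{B95}: $\lambda(C)$ is the direct sum of the lines $\lambda(C_W)$ of the isotypic subcomplexes, and a generator $e=(e_W)$ has
\[
\log|e|^2(g)=\sum_{W\in\widehat G}\frac{\operatorname{Tr}^W[g]}{\dim W}\log|e_W|^2 .
\]
Put
\begin{equation}\label{eq:kappa}
\kappa=e^{\Gamma'(1)},\qquad \Psi(x)=\int_\kappa^\infty e^{-ux}\frac{du}u .
\end{equation}
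This value of $\kappa$ gives $\Psi(x)=-\log x+O(x)$ as $x\to0$.

\begin{defn}\label{d:ell}
For a generator $e$ of $\lambda(C)$, set
\[
\ell(C)=\log|e|^2_{L^2}(g)+\trs[gN\Psi(\Box)(1-P)].
\]
\end{defn}

We omit $e$ from the notation. When two complexes are compared, their generators are understood to correspond under the canonical isomorphism \cite{KM76}. Note that $\ell$ is additive in orthogonal sums. Also $\ell(C[1])=-\ell(C)$, because $\trs[g\Psi(\Box)(1-P)]=0$.

\begin{prop}\label{p:var}
Let $Q$ be an invariant self-adjoint bundle endomorphism of degree $0$. Let $\ell_r$ and $\Box_r$ be defined by the metric $\langle r^Q\cdot,\cdot\rangle$, $r>0$. Then
\begin{align}
r\partial_r\trs[gNe^{-u\Box_r}]&=u\partial_u\trs[gQe^{-u\Box_r}],\label{eq:closed}\\
r\partial_r\ell_r&=-\trs[gQe^{-\kappa\Box_r}].\label{eq:var}
\end{align}
\end{prop}

\begin{proof}
We have $r\partial_r\Box_r=[d,[d^*,Q]]$ and $[N,d]=d$. As supertraces vanish on supercommutators, both sides of \eqref{eq:closed} equal $-u\trs[gQ\Box_re^{-u\Box_r}]$. Integrate against $du/u$ on $[\kappa,\infty)$. The second term of $\ell_r$ then has logarithmic derivative $\trs[gQP]-\trs[gQe^{-\kappa\Box_r}]$ in $r$. That of the first term is $-\trs[gQP]$.
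\end{proof}

In these supertraces we may replace $\Box_r$ by the Laplacian of $r^{Q/2}d\,r^{-Q/2}$ for the fixed metric, since the two are conjugate by $r^{Q/2}$.

Suppose next that the underlying bundles split orthogonally, so that $C=\bigoplus_kC_k$ and $d=d_0+w$, where $d_0$ preserves $k$, and $w$ has order $0$ and strictly increases $k$. The spectral sequence identifies $\lambda(C,d)$ with $\lambda(C,d_0)$. Let $\mN$ act by $k$ on $C_k$. The differential $d_\mu=\mu^{\mN}d\mu^{-\mN}=d_0+w_\mu$ is polynomial in $\mu$, with $w_0=0$. Let $\Box_\mu$ be its Laplacian.

\begin{prop}\label{p:filt}
We have
\begin{equation}\label{eq:filt}
\ell(C,d_0)-\ell(C,d)=2\int_0^1\trs\big[g\mN(e^{-\kappa\Box_\mu}-e^{-\kappa\Box_0})\big]\frac{d\mu}\mu .
\end{equation}
\end{prop}

\begin{proof}
Let $P_0$ be the projection on $\mathbb H=\ker\Box_0$. Put
\[
\iota_\mu=(1+d_0^*\Box_0^{-1}w_\mu)^{-1}|_{\mathbb H},\qquad \delta_\mu=P_0w_\mu\iota_\mu ,
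\]
where the first inverse is a finite series. By the homological perturbation lemma, $\iota_\mu:(\mathbb H,\delta_\mu)\to(C,d_\mu)$ is a filtered chain map which induces the identity on the first page of the spectral sequences. So the canonical isomorphism is $\lambda(C,d)\simeq\lambda(\mathbb H,\delta_1)\simeq(\det\mathbb H)^{-1}$. Moreover $\iota_\mu$, $\delta_\mu$ are the conjugates of $\iota_1$, $\delta_1$ by $\mu^{\mN}$.

Let $P_\mu$ be the spectral projection for the eigenvalues of $\Box_\mu$ which tend to $0$ with $\mu$. Then $P_\mu\iota_\mu$ tends to the identity of $\mathbb H$, so it is an isomorphism of complexes onto $\operatorname{Im}P_\mu$ for small $\mu$. For a finite dimensional complex, Definition \ref{d:ell} with $-\log$ in place of $\Psi$ gives the logarithm of the square norm in the inverse determinant of the complex itself. On $\operatorname{Im}P_\mu$, this replacement changes $\ell$ by $o(1)$. The contribution of the other eigenvalues is continuous at $\mu=0$, since $w_\mu=O(\mu)$ in norm.

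Let $\ell_\mu$ be the value of $\ell(C,d)$ for the metric $\langle\mu^{2\mN}\cdot,\cdot\rangle$. As $\mu^{\mN}$ is an isometry from this complex to $(C,d_\mu)$, we have shown that
\[
\ell_\mu=\ell(C,d_0)-2\trs[g\mN P_0]\log\mu+o(1).
\]
By \eqref{eq:var}, $\mu\partial_\mu\ell_\mu=-2\trs[g\mN e^{-\kappa\Box_\mu}]$. Finally $\trs[g\mN P_0]=\trs[g\mN e^{-\kappa\Box_0}]$, because $\mN$ commutes with $d_0$. Integration in $\mu$ gives \eqref{eq:filt}.
\end{proof}

For a branched covering, put $\lambda(\xi_\bullet)=\bigotimes_k\lambda(\xi_k)^{(-1)^k}$. The resolutions of Proposition \ref{p:koszul} give canonical sections $\sigma_X$ of $\lambda^{-1}(\xi)\otimes\lambda(\xi_\bullet)$ and $\sigma_Y$ of $\lambda^{-1}(\eta)\otimes\lambda(\xi_\bullet)$.

\begin{prop}\label{p:sections}
Up to sign, the canonical section of $\lambda(\xi)\otimes\lambda^{-1}(\eta)$ is $\sigma=\sigma_X^{-1}\otimes\sigma_Y$.
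\end{prop}

\begin{proof}
The fibres of $\pi$ are $\PP^r$, so $H^\bullet(V,\xi_k)=0$ for $1\le k\le r$, and $H^\bullet(V,\xi_0)=H^\bullet(Y,\eta)$. Hence $\lambda(\xi_k)$ is canonically trivial for $k\geq1$, and $\sigma_X$, $\sigma_Y$ come from the maps induced on $H^\bullet(V,\xi_0)$ by the augmentations. These maps are the canonical isomorphism $H^\bullet(Y,f_*\xi)\to H^\bullet(X,\xi)$ and the identity of $H^\bullet(Y,\eta)$.
\end{proof}

\section{Asymptotics of heat kernels}\label{s3}

Consider the cone \eqref{eq:cone}. Let $N_X$, $N_Y$ be the form degrees along $X$, $Y$, with $N_X=0$ on $F$. Let $N_H=N-N_Y$, and let $P_F$ be the projection on $F[1]$. For $s,t\in(0,1]$, put
\[
d_{s,t,\mu}=s^{N_X/2}t^{N_Y/2}\,d_\mu\,s^{-N_X/2}t^{-N_Y/2},\qquad
D_{s,t,\mu}=d_{s,t,\mu}+d_{s,t,\mu}^* .
\]

Unitary connections on $E$ and $F$ induce a unitary connection $\nabla$ on the bundle $H$ over $Y$. Write $d_{s,1,\mu}=\nabla''+b$, with $b\in\Omega^{0,\bullet}(Y,\operatorname{End}H)$. Extend the adjoint to an antilinear anti-automorphism $*$ of $\Omega(Y,\operatorname{End}H)$ by setting $\beta^*=-\overline\beta$ on $1$-forms. The superconnection $B=\nabla+b+b^*$ does not depend on $\nabla$. Let $B^{(j)}$ be its part of form degree $j$, and let $\varphi$ multiply $j$-forms by $(2i\pi)^{-j/2}$. For an even invariant bundle endomorphism $Q$ acting on $H$, and for $u>0$, set
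\begin{equation}\label{eq:alpha}
B_u=\sum_ju^{(1-j)/2}B^{(j)},\qquad
\alpha(Q;s,\mu,u)=\varphi\trs[gQ\exp(-B_u^2)]\in\Omega(Y_g).
\end{equation}
The same construction applies to a cohesive module, whose Chern character form we define as $\ch_g=\varphi\trs[g\exp(-B_\kappa^2)]$. For a holomorphic Hermitian vector bundle, this is the Chern--Weil form of the Chern connection. Likewise $\td_g$ always denotes the equivariant Todd form of the Chern connection.

We treat two situations together.
\begin{enumerate}
\item[(a)] $D$ is the restriction of $D_{s,t,0}$ to $\Omega^{0,\bullet}(M,E)$. The small parameters are $\eps_1=\sqrt{s/2}$ and $\eps_2=\sqrt{t/2}$.
\item[(b)] $D=D_{s,t,\mu}$. The only small parameter is $\eps_2=\sqrt{t/2}$, and we put $\eps_1=1$. Both $\mu\in[0,1]$ and $s$, which stays away from $0$, are auxiliary parameters. We regard $F$ as a bundle on $\{*\}\times Y$, where $*$ is a point added to $X$.
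\end{enumerate}
The data may also depend smoothly on further auxiliary parameters in a compact interval. By a \emph{coefficient} we mean a smooth bundle endomorphism, to which in case (b) we may add a smooth family over $Y$ of smoothing operators on $X\sqcup\{*\}$. In both cases
\begin{equation}\label{eq:D}
D=\eps_1D_1+\eps_2D_2+D_0 ,
\end{equation}
where $D_1$, $D_2$ are Dirac type operators along $X$, $Y$ with anticommuting symbols, and $D_0$ is a coefficient which is polynomial in the small parameters. Put $\omega=\eps_1^{2n}\eps_2^{2m}$.

\begin{lemma}\label{l:smooth}
Let $\psi$ be a Schwartz function on $\R$ and let $Q$ be a smooth bundle endomorphism. Then $\omega\trs[gQ\psi(D)]$ is smooth in all the parameters jointly, up to the value $0$ of the small ones. Each derivative is bounded by a Schwartz seminorm of $\psi$.
\end{lemma}

\begin{proof}
\emph{Step 1: the resolvent.} Write $z=(z_1,z_2)$ for points of $X\times Y$, and embed both factors in Euclidean spaces. Given $z'$, put
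\[
\rho(z)=\Big(1+\sum_i|z_i-z_i'|^2/\eps_i^2\Big)^{1/2},
\]
the sum being over the small parameters. Let $\|\cdot\|_k$, $k\in\Z$, be the Sobolev norms defined by $\eps_1\nabla$ along $X$ and $\eps_2\nabla$ along $Y$. Put $\|a\|_{k,l}=\|\rho^la\|_k$ for integers $l\ge0$. All constants below are uniform in $z'$ and in the parameters.

The rescaled metrics have uniformly bounded geometry, so \eqref{eq:D} gives $\|a\|_{k+1}\le C(\|Da\|_k+\|a\|_k)$. Also $[D,\rho^l]=l\rho^{l-1}[D,\rho]$, and $[D,\rho]$ is an endomorphism with bounded rescaled derivatives. Start from the bound $|\operatorname{Im}\zeta|^{-1}$ for $R_\zeta=(\zeta-D)^{-1}$ on $L^2$. Induction on $k$, duality, and then induction on $l$ give
\begin{equation}\label{eq:res}
\|R_\zeta a\|_{k+1,l}\le C_{k,l}\Big(\frac{1+|\zeta|}{|\operatorname{Im}\zeta|}\Big)^{C_{k,l}}\|a\|_{k,l},
\qquad 0<|\operatorname{Im}\zeta|\le1 .
\end{equation}

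\emph{Step 2: commutators.} Let $\mathscr A$ be the algebra of operators in the variable $z$ with the following generators:
\begin{itemize}
\item the coefficients which depend smoothly on $z'$ and on all the parameters;
\item the quotients $a/\eps_i$, where $\eps_i$ is small and $a$ is such a coefficient vanishing on $\{z_i=z_i'\}$;
\item the operators $\eps_i\nabla_v$, where $v$ is a vector field on the $i$-th factor.
\end{itemize}
It contains $D$. An element of order at most $1$ is bounded from $\|\cdot\|_{k+1,l+l_0}$ to $\|\cdot\|_{k,l}$ for some $l_0$.

Choose a vector field $w_i$ in the variable $z_i$, depending smoothly on $z_i'$, with $w_i=z_i-z_i'+O(|z_i-z_i'|^2)$. Let $\mathscr V$ be the set of the following operators on kernels:
\begin{equation}\label{eq:fields}
\nabla^z_v+\nabla^{z'}_v,\qquad
\delta_i=\partial_{\eps_i}+\eps_i^{-1}\nabla^z_{w_i}\quad(\eps_i\text{ small}),
\end{equation}
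together with the derivatives in the auxiliary parameters. Commutation with an element of $\mathscr V$ preserves $\mathscr A$ and does not increase the order. This needs checking only for $\delta_i$. For $v$ on the $i$-th factor and $a$ vanishing on $\{z_i=z'_i\}$, we have
\[
[\delta_i,\eps_i\nabla_v]=\nabla_{v+[w_i,v]}+\nabla^2(w_i,v),\qquad
\Big[\delta_i,\frac a{\eps_i}\Big]=\frac{\nabla_{w_i}a-a}{\eps_i^2}+\frac{\partial_{\eps_i}a}{\eps_i},
\]
where $\nabla^2$ is the curvature. On $\{z_i=z_i'\}$, the field $v+[w_i,v]$ vanishes, and $\nabla_{w_i}a-a$ vanishes to second order. By Taylor's formula both commutators lie in $\mathscr A$. For the other generators, the factor $\eps_i^{-1}$ is compensated by the vanishing of $w_i$.

\emph{Step 3: the kernel.} By Step 2, an iterated commutator of $R_\zeta$ with elements of $\mathscr V$ is a sum of products $R_\zeta A_1R_\zeta\cdots A_jR_\zeta$, with $A_i\in\mathscr A$ of order at most $1$. Write $\psi(D)=(D+i)^{-2k}\psi_k(D)$ and apply the Helffer--Sj\"ostrand formula \cite[Chapter 8]{DS99} to the Schwartz function $\psi_k$. By \eqref{eq:res}, for all $k,l$, each iterated commutator of $\psi(D)$ is bounded from some $\|\cdot\|_{-k,l'}$ to $\|\cdot\|_{k,l}$, by a seminorm of $\psi$.

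Let $I(z,z')$ be the kernel of the identity. The $\delta_i$ annihilate $\omega I$, and $\nabla^z_v+\nabla_v^{z'}$ multiplies it by $-\operatorname{div}v$. For $k>n+m$ and all $l'$ we have $\|\omega I(\cdot,z')\|_{-k,l'}\le C\omega^{1/2}$, while the Sobolev embedding costs a factor $\omega^{-1/2}$. Apply $\psi(D)$ to $\omega I$ and use the Leibniz rule. We find that $\omega\psi(D)(z,z')$ is $O(\rho^{-l})$ for every $l$, and that this remains true after applying any number of operators of $\mathscr V$ and of operators $\eps_i\nabla_v$.

In local coordinates put $z_i=z_i'+\eps_iZ_i$. The derivatives in $Z$, $z'$, $\eps_i$ are combinations of the above operators, with coefficients of polynomial growth in $Z$. So $\omega\psi(D)(z,z')$ is smooth in $Z$, $z'$ and the parameters, up to $\eps_i=0$, and it decreases rapidly in $Z$. Where $z_i$ stays away from $z_i'$, we do not rescale that variable. There $\rho\ge c/\eps_i$, so the kernel is smooth and flat at $\eps_i=0$.

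\emph{Step 4: the trace.} We must integrate $\omega\trs[gQ\psi(D)(g^{-1}z,z)]$. Use a partition of unity on each factor with a small parameter. Away from the fixed points of $g$, the last remark applies. Near a fixed point, take coordinates $z_i=(a_i,\eps_iW_i)$ in which $g$ fixes $a_i$ and acts linearly on $W_i$ without the eigenvalue $1$. Then $Z_i=(0,(g^{-1}-1)W_i)$. So the integrand is smooth in the parameters and decreases rapidly in $W_i$, with all its derivatives. The lemma follows.
\end{proof}

\begin{rem}\label{r:family}
For $\mu=0$, the same proof applies to $\exp(-B_u^2)$ on the fibre $X$, with small parameter $\eps_1$ and with $y$ as an auxiliary parameter. Indeed $B_u^2-u(B^{(0)})^2$ is nilpotent and has components of order at most $1$ in $\mathscr A$. So, on the parabola $\{u\zeta^2:\operatorname{Im}\zeta=1\}$, the resolvent of $B_u^2$ is a finite sum of products of such components and of resolvents of $B^{(0)}$. One uses Cauchy's formula with a high power of this resolvent in Step 3. Hence $s^n\alpha(Q;s,0,u)$ is smooth in $\sqrt s\in[0,1]$ and $y\in Y_g$.
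\end{rem}

\begin{lemma}\label{l:index}
In case (b), let $Q$ be as in \eqref{eq:alpha}. Then $\trs[gQe^{-uD^2}]$ is smooth in $\sqrt t\in[0,1]$ and in the auxiliary parameters. Its value at $t=0$ is
\[
\int_{Y_g}\td_g(TY)\,\alpha(Q;s,\mu,u).
\]
\end{lemma}

\begin{proof}
Write $\eps=\eps_2$. By Lemma \ref{l:smooth}, it suffices to compute the expansion in $\eps$ up to order $0$. Let $c$ be the Clifford action of forms on $\Lambda^{0,\bullet}T^*Y$. For a $(1,0)$-form $\beta$, it is given by $c(\overline\beta)=\sqrt2\,\overline\beta\wedge$ and $c(\beta)=-c(\overline\beta)^*$. Since $Y$ is K\"ahler, the definition of $B$ gives
\begin{equation}\label{eq:cliff}
D=\sum_j\eps^jc(B^{(j)}),
\end{equation}
where $c(B^{(1)})$ is the Dirac operator of $Y$ twisted by the connection $B^{(1)}$. Replacing $B$, $\eps$ by $B_u$, $\sqrt u\,\eps$, we may assume that $u=1$. If $\Delta$ is the nonpositive connection Laplacian along $Y$, the Lichnerowicz formula gives
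\begin{equation}\label{eq:lich}
D^2=-\eps^2\Delta+\tfrac12\eps^2c(\operatorname{Tr}R^{TY})+\sum_j\eps^jc\big((B^2)^{(j)}\big)+\mathcal R .
\end{equation}
The remainder $\mathcal R$ collects the scalar curvature and the contractions of Clifford variables. Each of its terms is $\eps^j$ times an operator on $H$ with fewer than $j$ Clifford variables, possibly followed by one derivative $\eps\nabla$.

Fix $y_0\in Y_g$. Use normal coordinates $y=\eps Z$ and trivialize by radial parallel transport, so that $g$ acts on the bundles by its value at $y_0$. Taylor expansion gives $D^2\sim\sum_j\eps^jL_j$, with $L_0=-\Delta_Z+(B^{(0)}_{y_0})^2$. By Step 3 above, the kernel $k$ of $e^{-D^2}$ in the variable $Z$ has an expansion $\sum_j\eps^jk_j$. We claim that $k_j$ is the kernel of the finite Duhamel sum
\begin{equation}\label{eq:duh}
\sum_{\substack{j_1+\cdots+j_q=j\\ j_i\ge1}}(-1)^q\int_{\substack{u_0+\cdots+u_q=1\\u_i\geq0}}
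e^{-u_0L_0}L_{j_1}e^{-u_1L_0}\cdots L_{j_q}e^{-u_qL_0}\,du .
\end{equation}
Indeed $[D,\chi]=\eps c(d\chi)$ for functions $\chi$ on $Y$, so $e^{irD}$ propagates along $Y$ at speed $\eps$. Cutting off the Fourier transform of $e^{-x^2}$ at $|r|=r_0/\eps$ changes this function by $O(\eps^\infty)$ in the Schwartz space. By Step 3, the $k_j$ thus depend only on the data near $y_0$. We may then replace $Y$ by its tangent space, with constant coefficients outside a ball. There, in the variable $Z$, the operator is smooth in $\eps$ up to $0$, its $\eps$-derivatives have polynomial growth, and \eqref{eq:res} holds at $\eps=0$ too. Expanding the resolvent at $\eps=0$ gives \eqref{eq:duh}.

Give degree $1$ to the Clifford variables tangent to $Y_g$ at $y_0$, and degree $0$ to everything else. In our trivialization, the spin connection contributes to $\eps\nabla$ a term $O(\eps^2)$ of degree at most $2$. So by \eqref{eq:lich}, $L_j$ has degree at most $j$. Take its part of degree $j$, replace Clifford variables by exterior variables, and sum over $j$. The term $\mathcal R$ disappears, and we get $\mathcal L+B^2_{y_0}$, with forms restricted to $Y_g$. Here $\mathcal L$ is Getzler's harmonic oscillator for the untwisted Dolbeault operator of $Y$. It commutes with $B^2_{y_0}$. By \eqref{eq:duh}, $k_j$ has degree at most $j$, and its part of degree $j$ is that of $e^{-\mathcal L}e^{-B^2_{y_0}}$.

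Let $2l$ be the real dimension of $Y_g$ at $y_0$. By Step 4, the supertrace is, up to $O(\eps^\infty)$, the integral over $y_0\in Y_g$ of
\[
\eps^{-2l}\int_{N_{Y_g/Y,y_0}}\trs[gQ\,k(g^{-1}Z,Z)]\,J(\eps Z)\,dZ,
\]
where $J$ is a smooth scalar function with $J(0)=1$. The supertrace vanishes in degree less than $2l$, so no negative power of $\eps$ occurs. The constant term is the top degree part of the product of $\trs[gQe^{-B^2}]$ with the Gaussian integral of $e^{-\mathcal L}$ which occurs in the untwisted local Lefschetz formula. Mehler's formula evaluates this integral \cite[Chapters 4, 6]{BGV}, \cite{LYZ}, and gives the density $\td_g(TY)\varphi\trs[gQe^{-B^2}]$.
\end{proof}

\section{Comparison formula for holomorphic maps}\label{s4}

If a function of $t$ equals $\sum_{j=-J}^0a_jt^{j/2}+b\log t+o(1)$ as $t\to0$, its finite part $\FP_{t\to0}$ is $a_0$. For a cohesive module $\eta$ on $Y$, let $\ell(\eta;t)$ be the value of $\ell$ for the metric $\langle t^{N_Y}\cdot,\cdot\rangle$. It has such an expansion, by \eqref{eq:var} and Lemma \ref{l:smooth}.

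\begin{defn}\label{d:quillen}
The Quillen metric on $\lambda(\eta)$ is given by $\log\|e\|^2_{\lambda(\eta)}(g)=\FP_{t\to0}\ell(\eta;t)$.
\end{defn}

\begin{prop}\label{p:usual}
If $\eta$ is a holomorphic Hermitian vector bundle, this is the equivariant Quillen metric of \cite{BGS88,B95}.
\end{prop}

\begin{proof}
The latter is $\log|e|^2_{L^2}(g)-\theta'(0)$, where $\theta(z)=-\trs[gN\Box^{-z}(1-P)]$. Let $a$ be the constant term of $\Theta(u)=\trs[gNe^{-u\Box}(1-P)]$ as $u\to0$, and let $I=\FP_{t\to0}\int_t^\infty\Theta(u)\,du/u$. The Mellin transform gives $-\theta'(0)=I-\Gamma'(1)a$. On the other hand,
\[
\ell(\eta;t)=\log|e|^2_{L^2}(g)-\trs[gNP]\log t+\int_{\kappa t}^\infty\Theta(u)\frac{du}u
\]
has finite part $\log|e|^2_{L^2}(g)+I-a\log\kappa$. We conclude by \eqref{eq:kappa}.
\end{proof}

Let $K$ be a cohesive module on $M$, with a model $(\eta,\phi)$ of $Rp_{Y*}K$. The next definition is an analogue of that of Bismut and K\"ohler \cite{BK92}.

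\begin{defn}\label{d:torsion}
The analytic torsion form of $K$ along $p_Y$ is
\begin{align}\label{eq:T}
\begin{split}
T_g(p_Y,K)={}&-\FP_{s\to0}\int_s^1\alpha(N_X;r,0,\kappa)\frac{dr}r
-\int_\kappa^\infty\alpha(N_H;1,1,u)\frac{du}u\\
&+2\int_0^1\big(\alpha(P_F;1,\mu,\kappa)-\alpha(P_F;1,0,\kappa)\big)\frac{d\mu}\mu .
\end{split}
\end{align}
Given a model of $Rp_{X*}K$, the form $T_g(p_X,K)$ is defined by exchanging $X$ and $Y$. With the models of Section \ref{s1}, we put $T_g(f,\xi)=T_g(p_Y,K_f)$ and $T_g(Y)=T_g(p_1,K_\Delta)$.
\end{defn}

The finite part in \eqref{eq:T} exists by Remark \ref{r:family}. For $\mu=1$, the operator $B^{(0)}$ is invertible by Proposition \ref{p:acyclic}. So the forms $\alpha(Q;1,1,u)$ and their derivatives decay exponentially as $u\to\infty$ \cite[Chapter 9]{BGV}. Hence $T_g(p_Y,K)$ is a smooth form on $Y_g$.

\begin{prop}\label{p:trans}
We have
\[
\ddc T_g(p_Y,K)=\ch_g(\eta)-\int_{X_g}\td_g(TX)\ch_g(K).
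\]
\end{prop}

\begin{proof}
Write $B_u=B''+B'$, with $B''$ the part that comes from the differential. Suppose that $B''$ varies by conjugation by $r^{Q/2}$. Then $r\partial_rB_u=-\frac12[B''-B',Q]$. As $B''$ and $B'$ commute with $B_u^2$, we get $r\partial_r\alpha(1)=-\ddc\alpha(Q)$. This applies to $(r,Q)=(s,N_X)$, $(\mu,-2P_F)$ and $(u,N_H)$. Also $\alpha(P_F;1,0,\kappa)=-\ch_g(\eta)$ is $\partial$- and $\overline\partial$-closed. Adding the three terms of \eqref{eq:T} gives
\[
\ddc T_g(p_Y,K)=-\lim_{s\to0}\alpha(1;s,0,\kappa).
\]
To compute the limit, use Remark \ref{r:family} and repeat the proof of Lemma \ref{l:index} along $X$, giving degree $0$ to the forms on $Y$. The limit is $\int_{X_g}\td_g(TX)\ch_g(K)-\ch_g(\eta)$. For $g=1$, this limit is also computed in \cite[Section 12]{BSW}.
\end{proof}

Let $\ell(K;s,t)$ be the value of $\ell$ on $\Omega^{0,\bullet}(M,E)$ for the metric $\langle s^{N_X}t^{N_Y}\cdot,\cdot\rangle$.

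\begin{lemma}\label{l:fubini}
The two iterated finite parts exist and are equal:
\[
\FP_{s\to0}\FP_{t\to0}\ell(K;s,t)=\FP_{t\to0}\FP_{s\to0}\ell(K;s,t).
\]
\end{lemma}

\begin{proof}
By \eqref{eq:var},
\[
\ell(K;s,t)=\ell(K;1,t)+\int_s^1a(r,t)\frac{dr}r,\qquad a(s,t)=\trs[gN_Xe^{-\kappa D^2_{s,t,0}}].
\]
The first term does not depend on $s$, and it has a finite part by \eqref{eq:var} and Lemma \ref{l:smooth}. By case (a) of that lemma, $s^nt^ma(s,t)$ is smooth in $(\sqrt s,\sqrt t)\in[0,1]^2$. The finite part in $t$ takes one Taylor coefficient of this function at $\sqrt t=0$. The finite part of the integral pairs it with a fixed distribution in $\sqrt s$. These two operations commute.
\end{proof}

We denote the common value by $\ell_0(K)$.

\begin{thm}\label{t:adiab}
For any model $(\eta,\phi)$ of $Rp_{Y*}K$,
\begin{equation}\label{eq:adiab}
\ell_0(K)=\log\|e\|^2_{\lambda(\eta)}(g)-\int_{Y_g}\td_g(TY)\,T_g(p_Y,K).
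\end{equation}
\end{thm}

\begin{proof}
Apply Proposition \ref{p:filt} to the acyclic cone $(C,d_1)$, with $\mN=-P_F$. The generator $1$ of $\lambda(C,d_1)$ corresponds to the canonical section of $\lambda(C,d_0)=\lambda(K)\otimes\lambda^{-1}(\eta)$. Hence
\begin{align}\label{eq:split}
\begin{split}
\ell(K;1,t)-\ell(\eta;t)={}&\int_\kappa^\infty\trs[gNe^{-uD^2_{1,t,1}}]\frac{du}u\\
&-2\int_0^1\trs\big[gP_F(e^{-\kappa D^2_{1,t,\mu}}-e^{-\kappa D^2_{1,t,0}})\big]\frac{d\mu}\mu .
\end{split}
\end{align}
To obtain $\ell(K;s,t)-\ell(\eta;t)$ we add $\int_s^1\trs[gN_Xe^{-\kappa D^2_{r,t,0}}]\,dr/r$. Fix $s>0$ and let $t\to0$. Lemma \ref{l:index} gives the limits of the integrals in $r$ and in $\mu$. For the second one, we use the smoothness at $\mu=0$. It remains to prove that
\begin{equation}\label{eq:large}
\lim_{t\to0}\int_\kappa^\infty\trs[gNe^{-uD^2_{1,t,1}}]\frac{du}u
=\int_{Y_g}\td_g(TY)\int_\kappa^\infty\alpha(N_H;1,1,u)\frac{du}u .
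\end{equation}
Indeed, the finite part in $s$ then gives \eqref{eq:adiab}.

Write $D=D_{1,t,1}$ and $\eps=\sqrt{t/2}$. By \eqref{eq:cliff}, $D=\eps c(\nabla)+B^{(0)}+O(\eps)$ in operator norm. The anticommutator of $c(\nabla)$ and $B^{(0)}$ is bounded, because the principal symbol of $B^{(0)}$ does not depend on $y$. So $(\eps c(\nabla)+B^{(0)})^2\ge(B^{(0)})^2-C\eps$. As $B^{(0)}$ is invertible and $Y$ is compact, $D^2$ has a positive lower bound for all small $t$.

For such $t$, we may multiply $e^{-ux^2}$ by a fixed cutoff which vanishes near $x=0$, without changing its value on $D$. The Schwartz seminorms of the product are $O(e^{-cu})$ for $u\ge\kappa$, with $c>0$. Lemma \ref{l:smooth} therefore gives
\begin{align*}
\trs[gN_He^{-uD^2}]&=\sum_{j=-2m}^0a_j(u)t^{j/2}+O(\sqrt t\,e^{-cu}),\\
\trs[gN_Ye^{-uD^2}]&=\sum_{j=-2m}^0b_j(u)t^{j/2}+O(\sqrt t\,e^{-cu}).
\end{align*}
Here $a_j$, $b_j$ are $O(e^{-cu})$, and we may apply $t\partial_t$ and $u\partial_u$ to the expansions. By Lemma \ref{l:index}, $a_j=0$ for $j<0$, and $a_0(u)=\int_{Y_g}\td_g(TY)\alpha(N_H;1,1,u)$.

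By \eqref{eq:closed} with $Q=N_Y$, we have $u\,b_j'=\frac j2(a_j+b_j)=\frac j2b_j$ for $j\le0$. So $b_j$ is a multiple of $u^{j/2}$. Since it decays exponentially, it vanishes. As $N=N_H+N_Y$, this proves \eqref{eq:large}.
\end{proof}

\begin{thm}\label{t:main}
Let $X$, $Y$ be compact K\"ahler manifolds with an action of a finite group $G$, and let $g\in G$.

{\rm(i)} Let $K$ be a cohesive module on $X\times Y$, with models $\xi$ of $Rp_{X*}K$ and $\eta$ of $Rp_{Y*}K$. The Quillen norm of the canonical section $\sigma$ of $\lambda(\xi)\otimes\lambda^{-1}(\eta)$ is given by
\begin{equation}\label{eq:main1}
\log\|\sigma\|^2(g)=-\int_{Y_g}\td_g(TY)\,T_g(p_Y,K)+\int_{X_g}\td_g(TX)\,T_g(p_X,K).
\end{equation}
With $K=K_f$, this applies to every equivariant holomorphic map $f:X\to Y$ and every object of $\mathrm D^{\mathrm b}_{\mathrm{coh}}(X,G)$.

{\rm(ii)} Let $f:X\to Y$ be any equivariant holomorphic map, let $\xi$ be a holomorphic Hermitian vector bundle on $X$, and let $\eta$ be any cohesive module representing $Rf_*\xi$. Then
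\begin{equation}\label{eq:main2}
\log\|\sigma\|^2(g)=-\int_{Y_g}\td_g(TY)\,T_g(f,\xi)
+\int_{X_g}\td_g(TX)\ch_g(\xi)\,f^*T_g(Y).
\end{equation}
\end{thm}

\begin{proof}
By Lemma \ref{l:fubini}, $\ell_0(K)$ is unchanged when $X$ and $Y$ are exchanged. So Theorem \ref{t:adiab} computes it in two ways, and the difference of the two results is \eqref{eq:main1}.

For (ii), take $K=K_f$ and use \eqref{eq:leray}. The cone \eqref{eq:cone} for $p_X$ is the tensor product of $\xi$ with the pull-back by $f$ of the cone for $(p_1,K_\Delta)$. Its curvature $B_u^2$ is the sum of the curvature of $\xi$ and of the pulled back curvature, and the three operators $Q$ in \eqref{eq:T} act only on the second factor. Hence $T_g(p_X,K_f)=\ch_g(\xi)f^*T_g(Y)$.
\end{proof}

\begin{rem}\label{r:classical}
When $X$ is a point, Theorem \ref{t:adiab} is an anomaly formula. It compares the Quillen metrics of two quasi-isomorphic cohesive modules by a form defined with finite dimensional supertraces.

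There are two classical cases in which $A''_F=\overline\partial^F+w$, with each $F^i$ holomorphic. For a complex of holomorphic vector bundles, $w$ raises the degree $N_F$ of $F$. If the $R^if_*\xi$ are locally free, the perturbation lemma gives a model with $F^i=R^if_*\xi$ and $v_0=0$, so that $w$ lowers $N_F$. Apply Proposition \ref{p:filt} with $\mN=N_F$, respectively $\mN=-N_F$, and then Lemma \ref{l:index} with $X$ a point. If $\|\cdot\|'$ is the alternating product of the usual Quillen metrics of the $F^i$, we get
\[
\log\frac{\|\cdot\|'^{\,2}}{\|\cdot\|^2_{\lambda(\eta)}}(g)
=2\int_{Y_g}\td_g(TY)\int_0^1\varphi\trs\big[g\mN(e^{-B_\kappa(\mu)^2}-e^{-B_\kappa(0)^2})\big]\frac{d\mu}\mu ,
\]
where $B(\mu)$ is the superconnection of $\overline\partial^F+w_\mu$. So Theorem \ref{t:main} also computes the norm of $\sigma$ for the classical metrics.
\end{rem}

\begin{rem}\label{r:current}
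For trivial $G$, one can write \eqref{eq:main2} with a single current on $Y$. By the Riemann--Roch--Grothendieck theorem for embeddings \cite[Section 9]{BSW} and Hodge theory, there is a current $\mathcal G$ on $Y\times Y$, with wave front set conormal to the diagonal, such that $\ddc\mathcal G=\td^{-1}(TY)\delta_\Delta-\ch(K_\Delta)$. By Proposition \ref{p:trans}, the smooth form $\beta=T(Y)-p_{1*}(p_2^*\td(TY)\,\mathcal G)$ is $\overline\partial\partial$-closed. Add to $\mathcal G$ the product of $p_1^*\beta$ with a volume form of mass $1$ on the second factor. Then $\beta=0$, and $\mathcal G$ is independent of $f$ and $\xi$. The current
$\mathbf T=T(f,\xi)-p_{Y*}[\td(TX)\ch(\xi)(f\times\Id)^*\mathcal G]$
satisfies
\[
\ddc\mathbf T=\ch(\eta)-\frac{f_*[\td(TX)\ch(\xi)]}{\td(TY)},\qquad
\log\|\sigma\|^2=-\int_Y\td(TY)\,\mathbf T .
\]
\end{rem}

\begin{cor}\label{c:flat}
In Theorem \ref{t:main}{\rm(ii)}, let $G$ be trivial and let $U$ be a unitary flat vector bundle of rank $q$ on $Y$. The canonical section $\sigma_U$ of $\lambda(\xi\otimes f^*U)\otimes\lambda^{-1}(\eta\otimes U)$ satisfies
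\[
\log\|\sigma_U\|^2=q\log\|\sigma\|^2 .
\]
\end{cor}

\begin{proof}
The modules $K_1=K_f\otimes p_X^*f^*U$ and $K_2=K_f\otimes p_Y^*U$ represent the same sheaf on the graph. As $U$ is flat, $T(p_X,K_1)=q\,T(p_X,K_f)$ and $T(p_Y,K_2)=q\,T(p_Y,K_f)$. By Theorem \ref{t:adiab}, it is enough to show that $\ell_0(K_1)=\ell_0(K_2)$.

On a tubular neighbourhood $\mathcal U$ of the graph, parallel transport identifies the two flat bundles. Off the graph, the differential $v_0$ of $K_f$ is exact. There $k_0=v_0^*[v_0,v_0^*]^{-1}$ is defined, $[A'',k_0]$ is unipotent, and $k=k_0[A'',k_0]^{-1}$ satisfies $[A'',k]=1$. Let $\chi$ be $0$ near the graph and $1$ outside a compact subset of $\mathcal U$. Then $\Phi=1-[A'',\chi k]$ is supported in $\mathcal U$ and is the identity near the graph. So it defines a morphism $K_1\to K_2$ representing the canonical isomorphism.

The cone of $\Phi$ is a cohesive module with exact $v_0$. As in the proof of Theorem \ref{t:adiab}, its Laplacian has a positive lower bound for small $s,t$, and $\ell(K_2;s,t)-\ell(K_1;s,t)$ is given by the right side of \eqref{eq:split} for this cone. By case (a) of Lemma \ref{l:smooth}, the iterated finite part is a Taylor coefficient at $s=t=0$. By finite propagation speed, as in the proof of Lemma \ref{l:index}, it is the integral of a density which depends only on the germs of the cone. Locally on $M$, the cone is isometric to $q$ copies of the cone for $U=\C$. In that case $\Phi$ is homotopic to the identity of $K_f$, and the difference is $0$.
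\end{proof}

For example, suppose that $Rf_*\mO_X=\mO_Y$. Let $U$, $U'$ be unitary flat bundles of the same rank with $H^\bullet(Y,\mO(U))=H^\bullet(Y,\mO(U'))=0$. Then the quotient of their analytic torsions is unchanged by pull-back to $X$.

\section{Comparison formula for branched coverings}\label{s5}

Now $G$ is a compact Lie group, $f:X\to Y$ is a branched covering, and $\xi$ is a holomorphic vector bundle on $X$. We use the notation of Proposition \ref{p:koszul}. The bundles $\xi$ and $\eta=f_*\xi$ carry arbitrary invariant Hermitian metrics, and $X$, $Y$, $V$ carry arbitrary invariant K\"ahler metrics. For $Z=X$ or $Y$, the normal bundle $N_{Z/V}$ has the quotient metric. Let $\wi\td_g(TZ,TV)$ be the Bott--Chern class of $0\to TZ\to TV\to N_{Z/V}\to0$ on $Z_g$, so that
\[
\ddc\wi\td_g(TZ,TV)=\td_g(TV)-\td_g(TZ)\td_g(N_{Z/V}).
\]

Put $\xi^X=\xi$ and $\xi^Y=\eta$. Choose invariant metrics $h_Z$ on $\xi_\bullet$ which satisfy Bismut's assumption (A): the canonical isomorphism of the homology of $(\xi_\bullet,v_Z)|_Z$ with $\Lambda N^*_{Z/V}\otimes\xi^Z$ is an isometry. Such metrics exist \cite[\S3]{B95}. Let $\mathcal B_g(Z)$ be the Bott--Chern current of $(\xi_\bullet,v_Z,h_Z)$ on $V_g$, defined in \cite{BGS90} and \cite[\S6]{B95}. It satisfies
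\[
\ddc\mathcal B_g(Z)=\td_g^{-1}(N_{Z/V})\ch_g(\xi^Z)\delta_{Z_g}-\ch_g(\xi_\bullet,h_Z).
\]
Let $R_g$ be Bismut's equivariant $R$-genus \cite[\S7]{B95}, which is the genus of Gillet and Soul\'e for $g=1$. The embedding formula \cite[Theorem 0.1]{B95}, \cite[Theorem 6.1]{BL91} states that
\begin{align}\label{eq:emb}
\begin{split}
\log\|\sigma_Z\|^2_{h_Z}(g)={}&-\int_{V_g}\td_g(TV)\,\mathcal B_g(Z)
+\int_{Z_g}\frac{\wi\td_g(TZ,TV)}{\td_g(N_{Z/V})}\ch_g(\xi^Z)\\
&-\int_{V_g}\td_g(TV)R_g(TV)\ch_g(\xi_\bullet)
+\int_{Z_g}\td_g(TZ)R_g(TZ)\ch_g(\xi^Z).
\end{split}
\end{align}
The metric on $Z$ need not be induced by that of $V$. Indeed, by the anomaly formula \cite[Theorem 2.5]{B95}, both sides change in the same way with it.

Let $\wi\ch_g(\xi_\bullet,h_Y,h_X)$ be the Bott--Chern class whose image by $\ddc$ is $\ch_g(\xi_\bullet,h_X)-\ch_g(\xi_\bullet,h_Y)$. Put
\begin{equation}\label{eq:calT}
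\mT_g=\mathcal B_g(X)-\mathcal B_g(Y)+\wi\ch_g(\xi_\bullet,h_Y,h_X).
\end{equation}
Then
\[
\ddc\mT_g=\frac{\ch_g(\xi)}{\td_g(N_{X/V})}\,\delta_{X_g}-\frac{\ch_g(\eta)}{\td_g(N_{Y/V})}\,\delta_{Y_g}.
\]

\begin{thm}\label{t:cover}
For every branched covering $f:X\to Y$ of compact K\"ahler manifolds and every $g\in G$, the canonical section $\sigma$ of $\lambda(\xi)\otimes\lambda^{-1}(f_*\xi)$ satisfies
\begin{align}\label{eq:cover}
\begin{split}
\log\|\sigma\|^2(g)={}&\int_{V_g}\td_g(TV)\,\mT_g\\
&-\int_{X_g}\frac{\wi\td_g(TX,TV)}{\td_g(N_{X/V})}\ch_g(\xi)
+\int_{Y_g}\frac{\wi\td_g(TY,TV)}{\td_g(N_{Y/V})}\ch_g(f_*\xi)\\
&+\int_{Y_g}\td_g(TY)R_g(TY)\ch_g(f_*\xi)-\int_{X_g}\td_g(TX)R_g(TX)\ch_g(\xi).
\end{split}
\end{align}
\end{thm}

\begin{proof}
By Proposition \ref{p:sections},
\[
\log\|\sigma\|^2(g)=-\log\|\sigma_X\|^2_{h_X}(g)+\log\|\sigma_Y\|^2_{h_X}(g).
\]
By the anomaly formula on $V$,
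\[
\log\|\sigma_Y\|^2_{h_X}(g)=\log\|\sigma_Y\|^2_{h_Y}(g)+\int_{V_g}\td_g(TV)\,\wi\ch_g(\xi_\bullet,h_Y,h_X).
\]
Insert \eqref{eq:emb} for $Z=X$ and for $Z=Y$. The two resolutions have the same terms, so the integrals containing $R_g(TV)$ cancel. By \eqref{eq:calT}, what remains is \eqref{eq:cover}.
\end{proof}

\begin{rem}
The situation of \cite[Theorem 3.2]{Ma23} is the case where $L$ has rank $1$, $\xi$ is a pull-back and $g=1$. That of \cite[Theorem 4.1]{Ma23} is the case of a cyclic covering in such an $L$, with its Galois group. An embedding in a line bundle forces $\dim\ker df\le1$ everywhere. It therefore excludes, for instance, the product of two ramified coverings of curves, to which Theorem \ref{t:cover} applies.
\end{rem}

\end{document}
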